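\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\mathfrak h}

\begin{document}
\title[Exceptional heights and sets in G.C.D. inequalities]{Exceptional heights and exceptional sets for greatest common divisors of integral points}
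\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniform version of the G.C.D. inequality of Wang and Yasufuku for $S$-integral points. The exceptional subvariety and the bounded term are independent of the number field and of $S$, and the heights of the remaining exceptions lie in $O(\#S)$ intervals $[T,2T]$. This order of growth in $\#S$ is optimal, and the implied constant is polynomial in $1/\epsilon$. For a subgroup of rank $r$ of $\Gm^n(\Qb)$ we obtain $O(r\log^3 2r)$ intervals, and we determine the smallest possible exceptional subvariety.
\end{abstract}
\maketitle

\section{Introduction and Statements}

Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b\ge2$. Corvaja--Zannier \cite{CZ} and Levin \cite{Le19} extended this to polynomials evaluated at $S$-units. Wang and Yasufuku then found the following geometric form.

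\begin{theorem}[{\cite[Theorem 1.3]{WY}}]\label{WY}
Let $V$ be a Cohen--Macaulay projective variety of dimension $n$ over a number field $k$, and $S$ a finite set of places. Let $D=D_1+\dots+D_{n+1}$, where the $D_i$ are effective Cartier divisors in general position, each numerically equivalent to a positive multiple of an ample divisor $A$. Let $Y$ be a closed subscheme of codimension at least $2$ which is disjoint from $\bigcap_{j\ne i}\supp D_j$ for every $i$. For each $\epsilon>0$ there is a proper closed subset $Z$ outside which
\[h_Y(P)\le\epsilon h_A(P)+O(1)\]
on every set of $(D,S)$-integral points.
\end{theorem}

Huang and Levin \cite{HL} weakened the hypotheses on $V$ and the $D_i$, and showed that $Y$ can be assumed to meet each component of the exceptional set of the counting function in codimension at most one. Moving targets and almost units are treated in \cite{GW,Xi,No}.

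These results rest on the Subspace Theorem, and the term $O(1)$ conceals exceptional points which depend on $k$ and $S$. The quantitative Subspace Theorem of Evertse and Ferretti \cite{EF13} confines the heights of such points to finitely many intervals. When it is inserted in the existing proofs, the number of intervals is exponential both in $\#S$ and in a power of $1/\epsilon$. Our main result makes this number linear in $\#S$ and polynomial in $1/\epsilon$. We call $[T,2T]$, $T>0$, a \emph{dyadic interval}.

\begin{theorem}\label{main}
Let $V,D,A,Y$ be as in Theorem \ref{WY}, over a number field $k_0$, except that $V$ need not be Cohen--Macaulay. There is a constant $C$, and for each $0<\epsilon\le\frac12$ there are a proper closed subset $Z\subset V$ and a constant $C_\epsilon$, with the following property. For every finite extension $k/k_0$ and every nonempty finite set $S$ of places of $k$, there is a union $\cE$ of at most
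\[C\,\epsilon^{-4}\log^2(1/\epsilon)\cdot\#S\]
dyadic intervals such that
\begin{equation}\label{eq:main}
h_Y(P)\le\epsilon h_A(P)+\frac C\epsilon N_{D,S}(P)+C_\epsilon
\end{equation}
for all $P\in V(k)\setminus Z$ with $h_A(P)\notin\cE$.
\end{theorem}

None of $C$, $Z$, $C_\epsilon$ depends on $S$, or on the degree or discriminant of $k$. The set $\cE$ is bounded, and $N_{D,S}$ is bounded on a set of integral points, so Theorem \ref{WY} follows. The dependence on $\#S$ cannot be improved.

\begin{proposition}\label{sharp}
Let $V=\PP^n$ with $n\ge2$, let $D$ be the sum of the coordinate hyperplanes, and let $Y=[1:\dots:1]$. For any $\epsilon<1$, any $C,Z,C_\epsilon$ and any $r\ge1$, there is a set $S$ of $(n+1)r+1$ places of $\mathbb Q$ for which the heights of the exceptions to \eqref{eq:main} outside $Z$ cannot be covered by fewer than $r$ dyadic intervals.
\end{proposition}

In the setting of \cite{Le19} we can also identify $Z$ and replace $\#S$ by a rank. Let $Y\subset\PP^n$ be \emph{any} proper closed subscheme over $\Qb$, defined by linearly independent forms $\mathbf f=(f_1,\dots,f_a)$ of degree $d\ge1$. We take
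\[h_Y(P)=d\,h(P)-h(f_1(P):\dots:f_a(P)).\]
A \emph{coset} will mean a translate $H\not\subset Y$ of a subtorus of $\Gm^n$ of positive dimension. Restrict the $f_i(1,x_1,\dots,x_n)$ to $H$, and divide the resulting Laurent polynomials by their greatest common divisor. Let $\Pi_H$ be the convex hull of all the exponents which then occur, and let $\Sigma_H$ be the convex hull of the exponents of $1,x_1|_H,\dots,x_n|_H$. Put
\[\theta_Y(H)=d-\max\{\rho\ge0:\ \Pi_H\text{ contains a translate of }\rho\Sigma_H\}.\]
Below, $\size\mathbf f$ is the affine height of the coefficients (see Section \ref{prelim}).

\begin{theorem}\label{toric}
There is a constant $c=c(n)$ for which the following holds.
\begin{enumerate}
\item[(i)] Let $0<\epsilon\le\frac12$, and let $\Gamma\subset\Gm^n(\Qb)$ be a group of rank at most $r$, where $r\ge1$. There is a union $\cE$ of at most $(d/\epsilon)^c\,r\log^3(2r)$ dyadic intervals such that every $P\in\Gamma\setminus Y$ with $h(P)\ge1+\size\mathbf f$ and $h(P)\notin\cE$ lies on a coset $H$ of degree at most $(d/\epsilon)^c$ with
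\[h_Y(P)\le(\theta_Y(H)+\epsilon)h(P).\]
If $\Gamma=\Gm^n(\mathcal O_S)$, then $(d/\epsilon)^c\#S$ intervals suffice.
\item[(ii)] If $0\le\theta<\theta_Y(H)$, there is a finitely generated group $\Gamma$ such that, for every constant $C$, the points of $\Gamma\cap H\setminus Y$ with $h_Y>\theta h+C$ are Zariski dense in $H$.
\end{enumerate}
\end{theorem}

Let $Z_\theta$ be the closure of the union of $Y$ and all cosets with $\theta_Y(H)>\theta$. By Theorem \ref{toric}, it is the smallest closed set containing $Y$ outside which $\limsup_{h\to\infty}h_Y/h\le\theta$ on every group of finite rank. If $Y$ is as in Theorem \ref{WY} and $\theta>0$, then $Z_\theta\ne\PP^n$ by Theorem \ref{main}. Explicit exceptional sets were given for $\Gm^2$ in \cite{CZ}, and optimal ones for the origin of an abelian surface in \cite{Le26}. For the original problem of \cite{BCZ} we obtain a count which is uniform in $a$ and $b$.

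\begin{cor}\label{bcz}
There is an absolute constant $c$ such that, for all multiplicatively independent integers $a,b\ge2$ and all $0<\epsilon\le\frac12$, at most $\epsilon^{-c}$ positive integers $n$ satisfy $\gcd(a^n-1,b^n-1)>\max(a,b)^{\epsilon n}$.
\end{cor}

Levin \cite{Le26} reports that two proofs of Vojta's conjecture with truncated counting functions, for points of bounded degree, were announced in December 2026. We make no use of them. For $S$-units in a fixed field that conjecture would also give a count linear in $\#S$. However, its constants depend on a bound for the degree. It therefore gives neither the uniformity in $k$ of Theorem \ref{main} nor Theorem \ref{toric}(i), where the points can have unbounded degree. Our method does not locate the intervals. We do not claim that the powers of $\epsilon$ are optimal, and we have not been able to remove the factor $\log^3(2r)$.

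We now describe the method. The usual proofs sort the points into exponentially many classes according to their local heights, and apply the Thue--Siegel--Roth argument within one class. We follow the argument of Faltings and W\"ustholz \cite{FW}, but let each of the $m$ points keep its own local weights. Each place then imposes a linear condition on the auxiliary function. The Lov\'asz local lemma for subspaces \cite{AKS} shows that these conditions are compatible as soon as $m\gg\#S$. For groups of finite rank we use instead an entropy argument modelled on \cite{BLM}. We also need a version of Faltings's product theorem \cite{Fa,Ev,Re} in which the ratios of the degrees do not grow with $m$, and we include a proof.

Section \ref{prelim} contains background material. In Section \ref{deduction} we state a general approximation theorem, Theorem \ref{Key}, and deduce the results above. It is proved in Section \ref{keysec} from three lemmas, the two longer of which are proved in Section \ref{lemmas}.

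\section{Notation and Background Material}\label{prelim}

\subsection{Heights}
Varieties are geometrically integral. The absolute values of a number field $k$ are normalized so that the product formula holds and heights are absolute. We use the Weil functions $\lambda_{Y,v}$ of \cite{Sil}, chosen nonnegative, and write $m_{Y,S}=\sum_{v\in S}\lambda_{Y,v}$ and $N_{Y,S}=h_Y-m_{Y,S}$. For $P\in\Gm^N\subset\PP^N$ put $\|P\|_v=\max(1,|P_1|_v,\dots,|P_N|_v)$. The Euclidean norm on $\RR^N$ is written $|\cdot|$.

A \emph{profile} is a finitely supported real function $(w_v)$ on the places of a number field $k$. On passing to an extension $k'$ we put $w_{v'}=w_v[k'_{v'}:k_v]/[k':k]$, as for the profile $(\log|x|_v)$. Sums over $v$ refer to any field over which the data are defined.

For a polynomial $g$, let $|g|_v$ be the maximum norm of its coefficients if $v$ is finite, and their $\ell^1$-norm, with the same normalizing exponent as $|\cdot|_v$, if $v$ is infinite. For a finite family $\cG$ put $|\cG|_v=\max(1,\max_{g\in\cG}|g|_v)$ and $\size\cG=\sum_v\log|\cG|_v$.

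We use Siegel's lemma in the following form \cite[\S2.9]{BG}. A subspace of $k^p$ of dimension $q>0$, cut out over $\Qb$ by linear forms of height at most $\hh$, contains a nonzero vector of height at most $(p/q)(\hh+\log p)+O_k(1)$.

An effective cycle $X$ of dimension $e$ on $(\PP^N)^m$ has mixed degrees $\deg_{\mathbf a}X$ for $\mathbf a\in\ZZ_{\ge0}^m$ of sum $e$, and Fubini--Study heights $h_{\mathbf a}(X)\ge0$ for $\mathbf a$ of sum $e+1$. We omit $\mathbf a$ when $m=1$, and pass to closures for subvarieties of tori. We have $h(\PP^N)\ll N\log 2N$ and $h(\{P\})\ge h(P)$. We need the following facts; see \cite[\S3]{BGS}, \cite{Ev} and \cite[\S\S1--2]{KPS}.
\begin{enumerate}
\item[(H1)] If a form $G$ of multidegree $(\delta_i)$ vanishes on no component of $X$, then
\[h_{\mathbf a}(X\cdot\operatorname{div}G)\le\sum_i\delta_ih_{\mathbf a+\mathbf e_i}(X)+\size(G)\deg_{\mathbf a}X.\]
\item[(H2)] If $X=\prod X_j$, then $h_{\mathbf a}(X)=h(X_i)\prod_{j\ne i}\deg X_j$ for $\mathbf a=(\dim X_j)_j+\mathbf e_i$, and the other mixed heights vanish.
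\item[(H3)] If the image of $X\subset\Gm^N$ under a coordinate projection is dense in a hypersurface, this has an equation of degree at most $\deg X$ and size $O_N(h(X)+\deg X)$.
\end{enumerate}

\subsection{Filtrations}
Let $E\ne0$ be a finite-dimensional vector space over $\Qb$. Real weights on a finite spanning family define a filtration, whose step of level $t$ is spanned by the members of weight at least $t$. Its \emph{degree} is the largest total weight of a basis taken from the family, and such a basis is \emph{adapted}. Subspaces and quotients inherit filtrations, and the degree is additive in exact sequences.

If $E$ has finitely many filtrations, then $\deg E$ is the sum of their degrees and $\mu(E)=\deg E/\dim E$. Let $\mu_{\max}(E)$ be the largest slope $\mu$ of a nonzero subspace. The sum $E^*$ of all subspaces of this slope also has this slope. It is \emph{semistable}, which means that all its nonzero quotients have slope at least $\mu(E^*)$. We use two facts.
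\begin{enumerate}
\item[(F1)] Tensor products of semistable spaces are semistable, and their slopes add \cite[Theorem 4.1]{FW}.
\item[(F2)] If $E'\subset E$ has the same dimension as $E^*$, and $\dim(E'\cap F)\ge\dim(E^*\cap F)$ for every step $F$ of every filtration, then $E'=E^*$. Indeed, $\mu(E')\ge\mu(E^*)$.
\end{enumerate}

\section{Proof of Theorem \ref{main} and Theorem \ref{toric}}\label{deduction}

\begin{defi}
Let $\cU$ be a real vector space of profiles and $P\in\Gm^N(\Qb)$. A \emph{$\cU$-system at $P$} consists of a finite family $\cG$ of polynomials in $N$ variables over $\Qb$, not all zero at $P$, positively homogeneous $1$-Lipschitz functions $c_g:\RR^N\to\RR$ for $g\in\cG$, an element $w\in\cU^N$, and a profile $b$, such that
\[\log|g(P)|_v\le b_v-c_g(w_v)\qquad\text{for all $g$ and $v$.}\]
Its degree and size are those of $\cG$, and its \emph{width} is $\sum_v|w_v|$. For a subvariety $X\ni P$, let $E_X$ be the span of $\cG$ in $\Qb[X]$, with one filtration for each $v$, given by the weights $c_g(w_v)$.
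\end{defi}

\begin{theorem}\label{Key}
There is a constant $c=c(N)$ with the following property. Let $l\ge2$, $1\le B\le l$ and $0<\eta\le\frac12$. Suppose that either
\begin{enumerate}
\item[(a)] $\cU$ consists of the profiles of a number field supported in a nonempty finite set $S$, and $m_0=\#S\,\eta^{-2}\log(1/\eta)$; or
\item[(b)] $\dim\cU\le r$ with $r\ge1$, and $m_0=r\eta^{-6}\log^3(r/\eta)$.
\end{enumerate}
Put $M=c\,m_0\log(l/\eta)$ and $\tau=2^{-M}\exp(-l^c)$. There is a union $\cE$ of at most $M$ dyadic intervals such that every $P\in\Gm^N(\Qb)$ with $h(P)\ge1/\tau$ and $h(P)\notin\cE$ lies on a subvariety $X$ for which
\begin{equation}\label{eq:key}
\mu_{\max}(E_X)\le\sum_vb_v+\eta B\,h(P)
\end{equation}
holds for every $\cU$-system at $P$ of degree at most $l$, size at most $\tau h(P)$ and width at most $Bh(P)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n\ge2$. After replacing $A$ and the $D_i$ by multiples, we have $D_i\equiv A$ and an embedding $V\subset\PP^N$ by $|A|$, with $N\ge n+2$. We may also assume that there are linear forms $f,f'$ vanishing on $Y$, such that $f$ has no zero on any $\bigcap_{j\ne i}D_j$ and $\{f=f'=0\}$ has codimension $2$. We replace $Y$ by this subscheme and $h_A$ by $h$. In this proof, terms $O(1)$ may depend on $\epsilon$ but not on $k$, $S$ or $P$. In a local inequality, $O(1)$ denotes a fixed profile of $k_0$. The other implied constants do not depend on $\epsilon$.

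We pass to linear equivalence as in \cite{Le14}. By Fujita vanishing and regularity \cite[Theorems 1.4.35 and 1.8.5]{La}, there is $\nu_0$ such that every divisor numerically equivalent to $\nu_0A$ is base point free. Let $\nu$ be large. For $i\le n+1$, let $s_i$ be a form of degree $\nu$ whose divisor on $V$ is $(\nu-\nu_0)D_i$ plus a general member of $|\nu A-(\nu-\nu_0)D_i|$. Put $s_{n+2}=f^\nu$. The ample divisors $D_1,\dots,D_{n+1},\operatorname{div}f$ are in general position, so no $n+1$ of the $s_i$ have a common zero.

Put $e=\nu^n(A^n)$ and $q=(\nu+1)e$, and let $R_q$ be the space of forms of degree $q$ restricted to $V$. Each set $I$ of $n+1$ indices defines a finite map $V\to\PP^n$ of degree $e$. The monomials of degree $e$ in the coordinates contain, after dehomogenization, a basis of the corresponding extension of function fields. Multiply this basis by the monomials $s^u$ of degree $e$ in $(s_i)_{i\in I}$. We obtain
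\[e\binom{e+n}n\ge(1-O(1/\nu))\dim R_q\]
independent elements of $R_q$. Complete them to a basis $\cB_I$, assigning the exponent $u=0$ to the new elements.

For $1\le t\le q$ let $E=(f,f')^tR_{q-t}\subset R_q$. Filtering by powers of $(f,f')$ shows that $E$ has codimension $O(t^2q^{n-2})$. For each $I$, take one vector on each line of $E$ whose support in $\cB_I$ is minimal, and let $\cG$ be the finite family of all these vectors. The intersection of $E$ with the span of any subset of $\cB_I$ is spanned by members of $\cG$. Put
\[c_g(z)=\max_I\min_u\langle u,z\rangle/e,\]
where $u$ runs over the exponents of the elements of $\cB_I$ occurring in $g$.

Let $P\in V(k)\cap\Gm^N$ with all $s_i(P)\ne0$. For $v\in S$ put $w_v=(e\lambda_{\operatorname{div}s_i,v}(P))_i$, padded with zeros, and for $v\notin S$ put $w_v=0$. We obtain a system at $P$, of width at most $(n+3)qh(P)$ when $h(P)$ is large, by taking
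\[b_v=\begin{cases}q\log\|P\|_v+O(1),&v\in S,\\ q\log\|P\|_v-t\lambda_{Y,v}(P)+O(1),&v\notin S.\end{cases}\]
For $v\in S$, the smallest of the $n+2$ entries of $w_v$ is $O(1)$. Use the basis $\cB_I$ which omits its index. In the monomials $s^u$, each $s_i$ with $i\in I$ has mean exponent $e/(n+1)$. Therefore
\begin{equation}\label{eq:slope}
\mu(E)\ge\frac{e}{n+1}\big((\nu-\nu_0)m_{D,S}(P)+\nu m_{Y,S}(P)\big)-O\Big(\frac1\nu+\frac{t^2}{q^2}\Big)qh(P)-O(1).
\end{equation}

The steps of the filtrations are spanned by subsets of $\cG$. By (F2), the subspace $E^*$ is determined by the dimensions of its intersections with these finitely many spans. So there are only finitely many possibilities for $E^*$ as $k,S,P$ vary (compare \cite{Vo,FW}). Let $Z$ be the union of their base loci, the zeros of the $s_i$ and the coordinate hyperplanes. If $P\notin Z$ and $P\in X$, consider the image of $E^*$ on $X$. We include equations of $V$ in $\cG$, with $c_g(z)=|z|$; these do not change $E$. Then every linear relation on $V$ among members of $\cG$ holds on $X$, by the last assertion of Section \ref{keysec}. Thus the image of $E^*$ is a nonzero quotient of $E^*$ inside $E_X$, and
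\[\mu_{\max}(E_X)\ge\mu(E^*)\ge\mu(E).\]

Apply Theorem \ref{Key}(a) with $B=l=(n+3)q$. Since $D\equiv(n+1)A$, we have $h_D\ge(n+1)(1-1/\nu)h-O(1)$ on $V(\Qb)$. Hence \eqref{eq:key} and \eqref{eq:slope} give
\[tN_{Y,S}(P)+\frac{q}{2(n+1)}m_{Y,S}(P)\le qN_{D,S}(P)+O\Big(\frac1\nu+\frac{t^2}{q^2}+\eta\Big)qh(P)+O(1).\]
For a small constant $c_0>0$, take $\eta=(c_0\epsilon)^2$, $\nu=\lceil1/\eta\rceil$ and $t=\lceil c_0\epsilon q\rceil$. Dividing by $t$ gives \eqref{eq:main}, and $M\ll\epsilon^{-4}\log^2(1/\epsilon)\#S$.

This argument requires $h(P)\ge2^MC'_\epsilon$, with $C'_\epsilon$ independent of $k$ and $S$. We add to $\cE$ the $\lceil M\rceil$ dyadic intervals covering $[C'_\epsilon,2^MC'_\epsilon]$, and absorb the points of smaller height in $C_\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
For large $T$, some residue class modulo $\lfloor T/\log^2T\rfloor$ contains $\gg\log T$ primes of $[T,2T]$. Among them we can choose distinct $p_0,\dots,p_n$ with $P=[p_0:\dots:p_n]\notin Z$. Then $h_Y(P)\ge(1-o(1))h(P)$. Do this for $r$ rapidly increasing values of $T$, and let $S$ consist of $\infty$ and the primes used.
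\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
(i) Implied constants depend only on $n$. Let $l_0$ be a large constant multiple of $d/\epsilon$, and put $l_{i+1}=l_i^{c_1}$ with $c_1=c_1(n)$ large. We apply Theorem \ref{Key} with $N=n$, $B=l=l_{n+3}$ and $\eta=l^{-2}$. For $\cU$ we take the span of the profiles $(\log|P_j|_v)$, $P\in\Gamma$, of dimension at most $nr$; for $S$-units we use case (a). Adding $M+l^{O(1)}$ intervals to $\cE$, we may assume that $\tau h(P)\ge l(1+\size\mathbf f)$. Fix such a $P$ and its subvariety $X$, and write $h=h(P)$.

We may use Laurent polynomials in a system, since multiplication by a common monomial does not change $\sum b_v$. We may also use weights $-\log|P^u|_v$ with $|u|\le l_{n+1}$, by taking $w_v=-l_{n+1}(\log|P_j|_v)_j$.

\emph{Step 1: the coset.} Put $\delta=1/l_{n+2}$. Let $\Lambda_i\subset\ZZ^n$ be the saturation of the group generated by all $u$ with $|u|\le l_i$ and $h(P^u)\le\delta h$. Choose $i\le n$ with $\Lambda_i=\Lambda_{i+1}$. Extending a basis of $\Lambda_i$ to a basis of $\ZZ^n$, we obtain coordinates $(y,t)$ on $\Gm^n$, where $t$ corresponds to $\Lambda_i$ and $y=(y_1,\dots,y_p)$. We can do this so that, for an integer $L=l_i^{O(1)}$ with $L\ge l_0$, the change of basis and its inverse have entries at most $L$, and
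\begin{equation}\label{eq:yt}
\sum_{v,j}\big|\log|y_j(P)|_v\big|\le Lh,\qquad\sum_{v,j}\big|\log|t_j(P)|_v\big|\le L\delta h.
\end{equation}
The exponent in $L$ does not depend on $c_1$, so $\delta$ is smaller than any fixed negative power of $L$ that we need. In particular $p\ge1$. Let $H=\{t=t(P)\}$.

Consider a minimal linear relation on $X$ among monomials $m_0,\dots,m_q$ with exponents of norm at most $l_{i+1}/2$. Give $m_j$ the weight $-\log|m_j(P)|_v$, and put $b_v=0$. At each place we obtain a basis of $E_X$ by omitting a monomial of least weight. The product formula gives $\deg E_X=h(m_0(P):\dots:m_q(P))$. By \eqref{eq:key} this height is at most $qh/l\le\delta h$, so all $m_j/m_0$ are monomials in $t$. Every relation is a sum of minimal ones. Hence:
\begin{equation}\label{eq:indep}
\parbox{0.8\textwidth}{if a Laurent polynomial with exponents of norm at most $l_{i+1}/2$ vanishes on $X$, then so does each of its coefficients with respect to $y$.}
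\end{equation}

\emph{Step 2: a pencil.} Choose $f=\sum\alpha^jf_j$ such that $f(P)\ne0$ and the quotient of $f|_H$ by $\gcd_j(f_j|_H)$ has Newton polytope $\Pi_H$. Then choose $g=\sum\beta^jf_j$ whose corresponding quotient is coprime to that of $f$. Each vertex and each irreducible factor excludes fewer than $a$ values, so we can take positive integers $\alpha,\beta\le L^{O(1)}$.

Let $F\subset\Qb(X)$ be the field generated by the $t_j$. Regard $y$ as a set of indeterminates, and write $(f:g)=(f':g')$ with $f',g'$ coprime in $F[y^{\pm1}]$. Let $\Pi$ be the convex hull of the supports of $f'$ and $g'$. Take a valuation of $F$ centered at $t(P)$, make $(f',g')$ primitive, and reduce the identity $fg'=gf'$. The reduced pair is a nonzero multiple of the coprime pair on $H$. Thus $\Pi$ contains a translate of $\Pi_H$.

The quantity $h_\Pi=\sum_v\max_{u\in\Pi}\log|y(P)^u|_v$ is monotone, homogeneous and translation invariant in $\Pi$. By \eqref{eq:yt} it follows that
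\begin{equation}\label{eq:poly}
h_\Pi\ge(d-\theta_Y(H))h_{\Sigma_H}\ge(d-\theta_Y(H)-\epsilon/4)h.
\end{equation}

Let $R_j\subset F$ be the span of the $t^u$ with $|u|\le j$, and put $\rho_j=\dim R_j$. Up to a scalar, $(f',g')$ is the only solution supported in $\Pi$ of the linear system $fg'=gf'$. By Cramer's rule, after enlarging $L=l_i^{O(1)}$, we may assume that its coefficients lie in $R_L$ and that $\Pi\subset[-L,L]^p$. Since $\rho_j\le(2j+1)^n$, there is $L\le j\le L^{11}$ with
\[\rho_{j-L}\ge(1-L^{-8})\rho_j.\]
This is Steinmetz's device from the theory of moving targets; compare \cite{GW}.

\emph{Step 3: the slope.} Let $Q=[0,L^5]^p$, let $Q_\ZZ=Q\cap\ZZ^p$, and let $W\subset F[y^{\pm1}]$ be the sum of the spaces $y^uR_j$ over $u\in(\Pi+Q)\cap\ZZ^p$. Let $\cG$ consist of the corresponding products $fy^ut^{u'}$ and $gy^ut^{u'}$, $|u'|\le j$, with weights $\omega_v(u)=-\log|y(P)^u|_v$. By \eqref{eq:yt}, this is a system with
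\[\sum_vb_v\le h(f(P):g(P))+L^{12}\delta h.\]
By \eqref{eq:indep}, we have $E_X=(W\oplus W)/W'$, where $W'$ consists of the pairs $\phi\cdot(g',-f')$, $\phi\in F[y^{\pm1}]$, which lie in $W\oplus W$. Such a $\phi$ is supported in $Q$. The weight of the pair is that of $\phi$ plus $\min_\Pi\omega_v$.

Choose a monomial order refining $\omega_v$, and filter $W'$ by the initial exponent $u\in Q_\ZZ$ of $\phi$. Each graded piece has dimension at least $\rho_{j-L}$, since we can take $\phi\in y^uR_{j-L}$. It has dimension at most $\rho_j$, since the initial coefficient of $\phi f'$ lies in $R_j$. As $\sum_v\omega_v(u)=0$, we have $\deg W=0$, and
\[\deg E_X=-\deg W'\ge\rho_j\#Q_\ZZ\,\big(h_\Pi-O(L^{-2})h\big).\]
Also $\dim E_X=\rho_j\#Q_\ZZ\,(1+O(L^{-4}))$ and $0\le h_\Pi\le L^2h$. So \eqref{eq:key} yields $h(f(P):g(P))\ge h_\Pi-\epsilon h/4$. Finally, $h(f_1(P):\dots:f_a(P))\ge h(f(P):g(P))-\epsilon h/4$ because $h$ is large. Together with \eqref{eq:poly}, this proves (i).

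(ii) Let $\sigma_\Pi,\sigma_\Sigma$ be the support functions of $\Pi_H,\Sigma_H$. No translate of $(d-\theta)\Sigma_H$ lies in $\Pi_H$. By Farkas's lemma there are cocharacters $z_j$ of the subtorus underlying $H$, and numbers $a_j\ge0$, with
\[\sum a_jz_j=0,\qquad\sum a_j\sigma_\Pi(z_j)<(d-\theta)\sum a_j\sigma_\Sigma(z_j).\]
Choose distinct primes $p_j$ and put $P_T=\prod_jz_j(p_j)^{-\lfloor Ta_j/\log p_j\rfloor}$. For fixed $P_0\in H$ and $P=P_0P_T\notin Y$ we have
\[h(P)=T\sum a_j\sigma_\Sigma(z_j)+O(1),\qquad h(\mathbf f(P))\le T\sum a_j\sigma_\Pi(z_j)+O(1).\]
Thus $h_Y(P)-\theta h(P)\to\infty$. Let $\Gamma$ be a finitely generated group containing all $P_T$ and a dense subset of $H$. Given a proper closed subset $Z\supset Y\cap H$ of $H$, choose finitely many $P_0\in\Gamma\cap H$ which do not all lie on one translate of $Z$. This is possible because the translates have bounded degree. For large $T$, one of the points $P_0P_T$ lies outside $Z$ and satisfies $h_Y>\theta h+C$.
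\end{proof}

\begin{proof}[Proof of Corollary \ref{bcz}]
Take $Y=[1:1:1]$ and $\Gamma=\langle(a,b)\rangle$. We have $\theta_Y(H)=0$ unless $H$ is a one-dimensional subtorus, and no $(a^n,b^n)$ with $n\ge1$ lies on one. By Theorem \ref{toric}, the solutions $n$ lie in $\epsilon^{-O(1)}$ dyadic intervals.

Put $L=\lceil20/\epsilon\rceil$, $q=L^2$ and $h=\log\max(a,b)$. Suppose that $n_1<\dots<n_{q-1}$ are solutions in $[T,(1+\frac\epsilon{20L})T]$, and put $n_0=0$. Let $z$ run over the $q$ distinct numbers $a^ib^{i'}$ with $0\le i,i'<L$. By Descartes's rule of signs, the integer $(ab)^{Ln_1}\det(z^{n_j-n_1})$ is nonzero. It differs from $\det(z^{n_j})$ by powers of $a$ and $b$. Subtracting the row $j=0$ from the other rows of the latter matrix shows that both integers are divisible by $\prod_{j\ge1}\gcd(a^{n_j}-1,b^{n_j}-1)$. Hence
\[(q-1)\epsilon hT\le q\log q+4LhT+q\epsilon hT/10,\]
which forces $T\ll\epsilon^{-2}$. So each dyadic interval contains $O(\epsilon^{-4})$ solutions.
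\end{proof}

\section{Proof of Theorem \ref{Key}}\label{keysec}

From now on, implied constants depend only on $N$ unless we say otherwise.

\subsection{Three lemmas}
\begin{lemma}\label{conc}
In either case of Theorem \ref{Key}, there are an integer $2\le m\ll m_0$ and a set $\cN$ of $O(\eta^{-N})$ unit vectors of $\RR^N$ with the following property. Let $w_1,\dots,w_m\in\cU^N$ satisfy $\sum_v|w_{i,v}|\le1$. Let $E_1,\dots,E_m$ be nonzero finite-dimensional spaces, and for $a\in\cN$ let $\cB_{i,a}$ be a basis of $E_i$ with weights in $[-1,1]$, of mean $\mu_{i,a}$. Then there are $p_{i,v}\ge0$, $a_{i,v}\in\cN$ and $t_v\ge0$ with
\[\sum_{i,v}|w_{i,v}-p_{i,v}a_{i,v}|\le\frac{\eta m}8,\qquad\sum_vt_v\le\frac{\eta m}4,\qquad\dim\bigcap_vW_v\ge e^{-2m}\dim\bigotimes_iE_i.\]
Here $W_v$ is spanned by the tensors $\bigotimes e_i$, $e_i\in\cB_{i,a_{i,v}}$, which satisfy
\[\sum_ip_{i,v}\big(\wt(e_i)-\mu_{i,a_{i,v}}\big)\ge-t_v.\]
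\end{lemma}

The second lemma is a form of Eisenstein's theorem. We write $\partial^\kappa$ for divided derivatives, and $|\kappa|$ for their order.

\begin{lemma}\label{taylor}
Let $X\subset\Gm^N$ have dimension $d\ge1$, degree at most $\Delta$ and height at most $\hh$, where $\hh\ge1$. For some $K=(2\Delta)^{O(1)}$ the following holds.
\begin{enumerate}
\item[(i)] The points of height at most $K\hh$ are Zariski dense in $X$.
\item[(ii)] There is a polynomial $J$, nonzero on $X$, of degree at most $K$ and size at most $K\hh$, such that $d$ of the coordinates define an \'etale map on $U=X\setminus\{J=0\}$.
\item[(iii)] There are $A_v\ge1$ with $\sum\log A_v\le K\hh$ such that, for any polynomial $g$ of degree at most $e$, the function $J^{2|\kappa|}\partial^\kappa g$ on $U$ is given by a polynomial $g_\kappa$, linear in $g$, of degree at most $e+K|\kappa|$, with $|g_\kappa|_v\le|g|_vA_v^{e+|\kappa|}$.
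\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_d$ are algebraically independent on $X$. For $j>d$ let $p_j(x_1,\dots,x_d,x_j)=0$ be the irreducible equation given by (H3). Specializing $x_1,\dots,x_d$ to roots of unity proves (i), and $J=\prod_j\partial p_j/\partial x_j$ satisfies (ii).

Let $\xi,\zeta$ be the increments of $(x_1,\dots,x_d)$ and $x_j$. After division by $\partial p_j/\partial x_j$, the equation becomes $\zeta=\sum a_{\alpha i}\xi^\alpha\zeta^i$ with $a_{00}=a_{01}=0$. By induction, the coefficient of $\xi^\kappa$ in $\zeta$ is a universal polynomial in the $a_{\alpha i}$ of degree at most $2|\kappa|-1$, with nonnegative integer coefficients. Their sum is $e^{O(|\kappa|)}$, because the solution converges when all the remaining $a_{\alpha i}$ equal $1$. This proves (iii) for the coordinates, and Leibniz's rule gives the general case.
\end{proof}

Given positive integers $\delta_1,\dots,\delta_m$, the \emph{index} $\ind_zF$ of a function on a product $U_1\times\dots\times U_m$ is the least value of $\sum|\kappa_i|/\delta_i$ for which $\partial^\kappa F(z)\ne0$.

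\begin{lemma}\label{product}
For $1\le i\le m$, let $X_i,U_i,\hh_i$ be as in Lemma \ref{taylor}, with a common $\Delta$, and let $P_i\in U_i$. Let $l\ge2$ and $0<\theta\le1$. For some $K=(\Delta l/\theta)^{O(1)}$ the following holds. Suppose that $\delta_i\ge K\delta_{i+1}$ for all $i<m$. Let $F$ be a polynomial of degree at most $l\delta_i$ in the $i$-th block of variables, nonzero on $\prod X_i$, with index at least $(mN+1)\theta$ at $(P_1,\dots,P_m)$. Then some $P_i$ lies on a subvariety $Z_i\subsetneq X_i$ with
\[\deg Z_i\le K,\qquad\delta_ih(Z_i)\le K^m\Big(\size F+\sum_j\delta_j\hh_j\Big).\]
\end{lemma}

\subsection{Proof of Theorem \ref{Key}}
\emph{Step 1: the choice of $X$.} Let $m$ be as in Lemma \ref{conc}. For a large $c_1=c_1(N)$ define
\[\Delta_0=1,\quad\Delta_{j+1}=(\Delta_jl/\eta)^{c_1},\qquad\tau_N=\tfrac12,\quad\tau_j=\tau_{j+1}\exp(-l^{c_1})\Delta_{j+1}^{-m}.\]
If $c$ is large, then $\tau\le\tau_0/(1+h(\PP^N))$. For $h(P)\ge1/\tau$, let $d_j$ be the least dimension of a subvariety through $P$ of degree at most $\Delta_j$ and height at most $\tau_jh(P)$. Then $N\ge d_0\ge\dots\ge d_N\ge1$. Choose $j<N$ with $d_j=d_{j+1}$, call it the \emph{level} of $P$, and let $X$ be a subvariety realizing $d_j$. Thus:
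\begin{equation}\label{eq:minimal}
\parbox{0.8\textwidth}{no proper subvariety of $X$ through $P$ has degree at most $\Delta_{j+1}$ and height at most $\tau_{j+1}h(P)$.}
\end{equation}

Call $P$ \emph{bad} if \eqref{eq:key} fails for this $X$ and some system with the stated bounds. We show that there are no bad points $P_1,\dots,P_m$ of the same level $j$ with $h(P_{i+1})\ge\Delta_{j+1}h(P_i)$ for all $i$. The heights of all bad points are then covered by $O(m\log\Delta_N)$ dyadic intervals, which proves the theorem.

Suppose that such points exist. We attach the subscript $i$ to their data, and put $\hh_i=\tau_jh(P_i)\ge1$. The letters $K$ and $\Theta$ will stand for varying quantities of the forms
\[K=(\Delta_jl/\eta)^{O(1)},\qquad\Theta=\exp(l^{O(1)})K^m,\]
with exponents independent of $c_1$. By the choice of $c_1$, we always have $K\le\Delta_{j+1}$ and $\Theta\tau_j\le\tau_{j+1}$. By (H1) and \eqref{eq:minimal}, the polynomial $J_i$ of Lemma \ref{taylor} does not vanish at $P_i$.

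\emph{Step 2: bases of small height.} Fix $i$, and let $q\le(l+1)^N$ be the dimension of $E_{X_i}$. Choose a basis of this space in $\cG_i$. Evaluating at $q$ points from Lemma \ref{taylor}(i), we see that each member of $\cG_i$ has coordinates of height at most $K\hh_i$ in this basis.

By (F2), in an affine chart of a Grassmannian, $E_{X_i}^*$ is the only solution of a system of determinantal equations. These involve at most $q^2$ variables, and have degree at most $q$ and size at most $K\hh_i$. At most $q^2$ applications of (H1) show that $E_{X_i}^*$ has height at most $\Theta\hh_i$.

For $a\in\cN$, give $E_{X_i}^*$ the filtration induced by the weights $c_g(a)$. By Cramer's rule it has an adapted basis in which each vector of weight $\omega$ is written as a combination of at most $q$ members $g$ of $\cG_i$ with $c_g(a)\ge\omega$. The coefficients, for all $a$ together, have size at most $\Theta\hh_i$. We fix a number field over which all these data are defined.

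\emph{Step 3: the auxiliary function.} Let $T\to\infty$ and put $\delta_i=\lfloor T/h(P_i)\rfloor$. Let $E_i$ be the image of $\operatorname{Sym}^{\delta_i}E_{X_i}^*$ in $\Qb[X_i]$. For $z\in\RR^N$, the weights $c_g(z)$ induce a filtration on $E_i$. Its slope $\mu_i(z)$ is positively homogeneous and $\delta_i$-Lipschitz in $z$. By (F1) and the failure of \eqref{eq:key},
\begin{equation}\label{eq:gain}
\sum_v\mu_i(w_{i,v})\ge\delta_i\mu_{\max}(E_{X_i})\ge\delta_i\sum_vb_{i,v}+\eta BT-o(T).
\end{equation}

For $a\in\cN$, choose an adapted basis $\cB_{i,a}$ of $E_i$ consisting of monomials in the basis of Step 2, and divide its weights by $\delta_i$. Apply Lemma \ref{conc} to these bases and to $\delta_iw_i/(BT)$. We view $\bigotimes E_i$ as a space of functions on $\prod X_i$.

We seek $F\in\bigcap W_v$. As unknowns we take its coefficients in all $(\#\cN)^m$ product bases. Some of the equations say that certain coefficients vanish. The others say that the different expansions agree on the product of the dense sets of Lemma \ref{taylor}(i); torsion points are used in the same way in \cite[\S4]{Le26}. The equations have height at most $\Theta\sum\delta_i\hh_i\le\Theta\tau_jT$. The number of unknowns is polynomial in $T$, and at most $(\#\cN)^me^{2m}$ times the dimension of the solution space. Siegel's lemma gives $F\ne0$ whose coefficients together have size at most $\Theta\tau_jT$.

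At a place $v$, take the expansion of $F$ in the basis used to define $W_v$, and expand further into products of members of the $\cG_i$. Let $\omega_v$ be the least total weight, with respect to the $c_g(w_{i,v})$, of a product which occurs. Replacing $w_{i,v}$ by its approximation in Lemma \ref{conc} affects both these weights and their mean. Hence
\begin{equation}\label{eq:weights}
\sum_v\omega_v\ge\sum_{i,v}\mu_i(w_{i,v})-\Big(\frac28+\frac14\Big)\eta mBT\ge\sum_{i,v}\delta_ib_{i,v}+\frac12\eta mBT-o(T).
\end{equation}

\emph{Step 4: the index.} Omitting $i$ for a moment, put
\[G_v=\frac{|\cG|_v(A_v\|P\|_v)^{l+K}}{\max_g|g(P)|_v}\,\max(1,|J(P)|_v^{-2})\,e^{2|w_v|}\ge1.\]
Then $\sum_v\log G_v\le Kh(P)$. Since $b_v-c_g(w_v)\ge\log\max_{g'}|g'(P)|_v-2|w_v|$, Lemma \ref{taylor}(iii) gives
\[|\partial^\kappa g(P)|_v\le e^{b_v-c_g(w_v)}G_v^{|\kappa|}\qquad(g\in\cG).\]
Now let $\kappa$ realize the index $\iota$ of $F$ at $(P_1,\dots,P_m)$. In the $i$-th block, Leibniz's rule produces at most $2^{N\delta_i+|\kappa_i|}$ terms. The product formula and \eqref{eq:weights} therefore give
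\[0\le\sum_{i,v}\delta_ib_{i,v}-\sum_v\omega_v+K\sum_i|\kappa_i|h(P_i)+\Theta\tau_jT\le\Big(-\frac{\eta m}2+K\iota+\Theta\tau_j\Big)T.\]
As $\Theta\tau_j\le\eta/4$, we obtain $\iota\ge(mN+1)/K$.

Lemma \ref{product}, with $\theta=1/K$, now gives a subvariety $Z_i\subsetneq X_i$ through $P_i$ of degree at most $K$ and height at most $\Theta\tau_jh(P_i)$. This contradicts \eqref{eq:minimal}. \qed

\medskip
We record a property of the subvariety $X$ just constructed. By (H1) and \eqref{eq:minimal}, \emph{every polynomial of degree at most $l$ and size at most $\tau h(P)$ which vanishes at $P$ vanishes on $X$}. In particular $X\subset V$ in the proof of Theorem \ref{main}, where $l$ exceeds the degrees of a fixed set of equations of $V$.

\section{Proof of Lemma \ref{conc} and Lemma \ref{product}}\label{lemmas}

We recall two results. The first is the local lemma of Ambainis, Kempe and Sattath \cite{AKS}. Let $W_\alpha$ be finitely many subspaces of $\bigotimes E_i$, each the tensor product of a subspace of $\bigotimes_{i\in I_\alpha}E_i$ with the remaining factors. Suppose that $0\le y_\alpha<1$, and that the relative codimension of $W_\alpha$ is at most $y_\alpha\prod(1-y_\beta)$, the product being over all $\beta\ne\alpha$ with $I_\beta\cap I_\alpha\ne\emptyset$. Then $\bigcap W_\alpha$ has relative dimension at least $\prod_\alpha(1-y_\alpha)$.

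The second is due to Lewis \cite{Lew}. Let $\mathcal V\subset\RR^p$ be a subspace on which no coordinate vanishes identically. There are $\gamma_j>0$, of sum $\dim\mathcal V$, such that the orthogonal projection $(\pi_{ij})$ onto $\{(\gamma_j^{-1/2}x_j):x\in\mathcal V\}$ has diagonal entries $\pi_{jj}=\gamma_j$.

\begin{proof}[Proof of Lemma \ref{conc}]
It suffices to obtain $O(\eta m)$ in the first two inequalities, since $\eta$ may be divided by a constant. Let $\cN$ be an $\eta$-net of the unit sphere. Given a nonempty set $I$ of indices, vectors $a_i\in\cN$, numbers $0\le p_i\le\rho$ and $t\ge0$, the inequality
\begin{equation}\label{eq:event}
\sum_{i\in I}p_i(\wt(e_i)-\mu_{i,a_i})\ge-t\qquad(e_i\in\cB_{i,a_i})
\end{equation}
defines a subspace involving only the factors in $I$. By Hoeffding's inequality, its relative codimension is at most $\exp(-t^2/(2\rho^2\#I))$. Conditions on disjoint sets $I$ are coordinate conditions in a common product basis, so they imply their sum.

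(a) Take $m\ge\#S\,\eta^{-2}\log(1/\eta)$. Places above the same $v\in S$ give proportional data, so we need only treat $v\in S$. Put $p_{i,v}=|w_{i,v}|$, and let $a_{i,v}\in\cN$ be nearest to the direction of $w_{i,v}$. For $j\ge0$ put
\[I_{v,j}=\{i:2^{-j-1}<p_{i,v}\le2^{-j}\},\qquad n_{v,j}=\#I_{v,j},\qquad y_{v,j}=\eta^24^{-j}.\]
On each nonempty $I_{v,j}$ impose \eqref{eq:event} with
\[t_{v,j}^2=2\cdot4^{-j}n_{v,j}\big(8\eta^2n_{v,j}+\log(1/y_{v,j})\big).\]
The relative codimension is at most $y_{v,j}\exp(-8\eta^2n_{v,j})$. For fixed $j$, an index $i$ lies in at most $2^{j+1}$ of the $I_{v,j}$. So the $y_{v,j}$ of all the sets containing $i$ have sum at most $4\eta^2$. As $1-y\ge e^{-2y}$ for $0\le y\le\frac12$, the local lemma applies and gives relative dimension at least $e^{-8\eta^2m}\ge e^{-2m}$. Finally, with $t_v=\sum_jt_{v,j}$,
\[\sum_vt_v\ll\sum_{v,j}2^{-j}\big(\eta n_{v,j}+\eta^{-1}\log(1/y_{v,j})\big)\ll\eta m+\#S\,\eta^{-1}\log(1/\eta)\ll\eta m.\]

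(b) Put $L=\log(m/\eta)$, $\alpha=\eta^2/L^2$ and $\gamma=\eta^5/L^3$. We can choose $m\ll m_0$ with $m\ge r/(\eta\gamma)$. The vectors $(w_{i,v})_i\in\RR^{Nm}$ span a space of dimension at most $r$. Apply Lewis's theorem to it, omitting the coordinates which vanish identically. At most $\eta m$ indices $i$ have a coordinate with $\gamma_j>\gamma$. We discard them by putting $p_{i,v}=0$, at a cost of at most $\eta m$.

Fix $v$ with $(w_{i,v})_i\ne0$, and scale this vector to have $\ell^1$-norm $1$. Let $x=(x_i)$ be its part on the remaining indices. Then $x$ is a convex combination of the at most $2Nm$ vectors $\pm(\gamma_{j'}^{1/2}\pi_{j'j}\gamma_j^{-1/2})_{j'}$. On the remaining coordinates, these have entries of absolute value at most $\gamma$ and Euclidean norm at most $\gamma^{1/2}$. By random sampling (Maurey's argument), for each $q\ge1$ some average of $q$ of them lies within Euclidean distance $(\gamma/q)^{1/2}$ of $x$.

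Let $\rho$ run downwards through the $O(L)$ powers of $2$ in $[\eta/m,2\sqrt N\gamma]$. Let $x^\rho$ be such an average with $q=\lceil\alpha/\rho\rceil\ll\alpha/\rho$. Let $I_\rho$ be the set of $i$ for which $\rho$ is the first value with $|x_i^\rho|\ge\rho$. Put $x_i'=x_i^\rho$ if $i\in I_\rho$ and $|x_i^\rho|\le4\rho$, and put $x_i'=0$ in all other cases.

For each $\rho$, at most $\eta/(L\rho)$ indices satisfy $|x_i^\rho-x_i|>\eta\rho$. If this happens to $i$ for the first time at $\rho$, and $i$ lies in no earlier set $I_{\rho'}$, then $|x_i|+|x_i'|\ll\rho$. All other indices satisfy $|x_i-x_i'|\ll\eta|x_i|+\eta/m$. Consequently
\[\sum_i|x_i-x_i'|\ll\eta,\qquad\sum_\rho\rho\,\#I_\rho\ll1.\]
Put $p_i=|x_i'|$, and let $a_i\in\cN$ be nearest to the direction of $x_i'$.

The set $I_\rho$ and the restriction of $x'$ to it depend only on the $x^{\rho'}$ with $\rho'\ge\rho$. As $v$ varies they have at most $\exp(O(\alpha L/\rho))$ possible values. For each value impose \eqref{eq:event} with $t=C(\alpha L\rho\,\#I_\rho)^{1/2}$. If the constant $C$ is large, the relative codimensions, over all values and all $\rho$, have sum at most $\frac12$. For a fixed $v$, the numbers $t$ have sum $O((\alpha L^2)^{1/2})=O(\eta)$, by Cauchy--Schwarz. We undo the scaling and sum over $v$. The scaling factors have sum $O(m)$, which completes the proof.
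\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
We use a standard multiplicity estimate. If $e$ power series in $e$ variables have an isolated zero, and have orders at least $o_1,\dots,o_e$ for positive rational weights $\omega_1,\dots,\omega_e$ of the variables, then the multiplicity of the zero is at least
\begin{equation}\label{eq:mult}
o_1\cdots o_e/(\omega_1\cdots\omega_e).
\end{equation}
Substituting powers of the variables reduces this to the case of equal weights. We also use that the multiplicity of a component of a complete intersection in a smooth variety can be computed on any transversal germ at a general point.

\emph{Step 1: a component of large index.} Let $U=\prod U_i$, $P=(P_i)$, and $W_\sigma=\{z\in U:\ind_zF\ge\sigma\}$. A polynomial of degree at most $l\delta_i$ which is nonzero on $X_i$ has order at most $\Delta l\delta_i$ at a smooth point. Hence a multi-index which realizes $\ind_zF$ has $|\kappa_i|\le\Delta l\delta_i$ for all $i$. So $W_\sigma$ is the zero set of the family $\mathcal D_\sigma$ of the functions $(\prod J_i^{2|\kappa_i|})\partial^\kappa F$, where $\kappa$ satisfies these bounds and $\sum|\kappa_i|/\delta_i<\sigma$. By Lemma \ref{taylor}, there is an integer $K_0=(\Delta l)^{O(1)}$ such that they are given by polynomials of degrees at most $K_0\delta_i$, of size together at most
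\[\hh:=K_0\Big(\size F+\sum\delta_i\hh_i\Big).\]

Let $j$ be least such that $W_{(j+1)\theta}$ has codimension at most $j$ at $P$. Then $1\le j\le mN$, and $W_{i\theta}$ has codimension at least $i$ at $P$ for $i\le j$. So some component $Z\ni P$ of $W_{(j+1)\theta}$ has codimension exactly $j$, and is also a component of $W_{j\theta}$. The members of $\mathcal D_{i\theta}$ have index at least $(j+1-i)\theta$ along $Z$.

\emph{Step 2: $Z$ is a product.} Let $Z'$ be the closure of its projection to the first $m-1$ factors, and let $e$ be the codimension of $Z$ in $Z'\times U_m$. If $e=0$, then $Z=Z'\times U_m$. Otherwise, $e$ general combinations of $\mathcal D_{j\theta}$ cut out $Z$ as a component in $Z'\times U_m$, with some multiplicity $\mu$. Let $z=(z',z_m)$ be a general point of $Z$, and let $Z_m$ be the component through $z_m$ of the fiber of $Z$ over $z'$. Taking a transversal germ in $\{z'\}\times U_m$, we obtain from \eqref{eq:mult} and B\'ezout's theorem that
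\[\mu\ge(\theta\delta_m)^e,\qquad\mu\deg Z_m\le\Delta(K_0\delta_m)^e.\]
In particular $\deg Z_m\le\Delta(K_0/\theta)^N$.

Suppose that $T_zZ$ does not contain $T_{z'}Z'\times0$. Then we can take as transversal germ the product of a curve in $Z'$ and a germ of dimension $e-1$ in $U_m$. Give the parameter of the curve the weight $1/\delta_{m-1}$. By \eqref{eq:mult} we have $\mu\ge\theta^e\delta_{m-1}\delta_m^{e-1}$, so $\delta_{m-1}/\delta_m\le\Delta(K_0/\theta)^N$. This contradicts the hypothesis. Thus the general fibers of $Z\to U_m$ have dimension $\dim Z'$, and $Z=Z'\times Z_m$.

Fixing the last coordinate at $z_m$ and repeating the argument, we find that $Z=\prod Z_i$ with $\deg Z_i\le\Delta(K_0/\theta)^N$ for all $i$. Let $e_i$ be the codimension of $Z_i$ in $X_i$, so that $\sum e_i=j$.

\emph{Step 3: the height.} Let $C_0$ be the closure of $\prod X_i$ in $(\PP^N)^m$. For $i=1,\dots,j$, choose a linear combination $G_i$ of $\mathcal D_{i\theta}$ which vanishes on no component of $C_{i-1}$, and homogenize it to multidegree $(K_0\delta_1,\dots,K_0\delta_m)$. Let $C_i$ be the part of $C_{i-1}\cdot\operatorname{div}G_i$ passing through $P$. The coefficients of the combination can be nonnegative integers bounded by the number of components of $C_{i-1}$, so $\size G_i\le K_0^{O(m)}\hh$.

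Take a transversal germ to $Z$ which is a product of germs in the $U_i$. By \eqref{eq:mult} and Step 1, the multiplicity of $Z$ in $C_j$ is at least $j!\,\theta^j\prod_p\delta_p^{e_p}$. Choose $i$ with $e_i>0$, and put $\mathbf a=(\dim Z_p)_p+\mathbf e_i$. Repeated use of (H1), together with (H2), gives
\[j!\,\theta^j\prod_p\delta_p^{e_p}\cdot h(Z_i)\le h_{\mathbf a}(C_j)\le j!\,K_0^j\Delta^m\frac{\prod_p\delta_p^{e_p}}{\delta_i}\Big(\sum_p\delta_p\hh_p+\max_p\size G_p\Big).\]
The factors $j!$ cancel and $j\le mN$, so the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} \textsc{A.~Ambainis, J.~Kempe and O.~Sattath}, \emph{A quantum Lov\'asz local lemma}, J. ACM \textbf{59} (2012), Art.~24.
\bibitem{BG} \textsc{E.~Bombieri and W.~Gubler}, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{BGS} \textsc{J.-B.~Bost, H.~Gillet and C.~Soul\'e}, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.
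\bibitem{BLM} \textsc{J.~Bourgain, J.~Lindenstrauss and V.~Milman}, \emph{Approximation of zonoids by zonotopes}, Acta Math. \textbf{162} (1989), 73--141.
\bibitem{BCZ} \textsc{Y.~Bugeaud, P.~Corvaja and U.~Zannier}, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.
\bibitem{CZ} \textsc{P.~Corvaja and U.~Zannier}, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.
\bibitem{Ev} \textsc{J.-H.~Evertse}, \emph{An explicit version of Faltings' product theorem and an improvement of Roth's lemma}, Acta Arith. \textbf{73} (1995), 215--248.
\bibitem{EF13} \textsc{J.-H.~Evertse and R.~G.~Ferretti}, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. \textbf{177} (2013), 513--590.
\bibitem{Fa} \textsc{G.~Faltings}, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.
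\bibitem{FW} \textsc{G.~Faltings and G.~W\"ustholz}, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.
\bibitem{GW} \textsc{N.~Grieve and J.~T.-Y.~Wang}, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.
\bibitem{HL} \textsc{K.~Huang and A.~Levin}, \emph{Greatest common divisors and an unlikely intersection type conjecture}, arXiv:2207.14432.
\bibitem{KPS} \textsc{T.~Krick, L.~M.~Pardo and M.~Sombra}, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.
\bibitem{La} \textsc{R.~Lazarsfeld}, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{Le14} \textsc{A.~Levin}, \emph{On the Schmidt subspace theorem for algebraic points}, Duke Math. J. \textbf{163} (2014), 2841--2885.
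\bibitem{Le19} \textsc{A.~Levin}, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.
\bibitem{Le26} \textsc{A.~Levin}, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.
\bibitem{Lew} \textsc{D.~R.~Lewis}, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. \textbf{63} (1978), 207--212.
\bibitem{No} \textsc{A.~Noubissie}, \emph{On quantitative aspects of ideal membership certificate and GCD inequality for polynomials evaluated at almost units}, arXiv:2611.11341.
\bibitem{Re} \textsc{G.~R\'emond}, \emph{Sur le th\'eor\`eme du produit}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 287--302.
\bibitem{Sil} \textsc{J.~H.~Silverman}, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. \textbf{279} (1987), 193--216.
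\bibitem{Vo} \textsc{P.~Vojta}, \emph{A refinement of Schmidt's subspace theorem}, Amer. J. Math. \textbf{111} (1989), 489--518.
\bibitem{WY} \textsc{J.~T.-Y.~Wang and Y.~Yasufuku}, \emph{Greatest common divisors of integral points of numerically equivalent divisors}, Algebra Number Theory \textbf{15} (2021), 287--305; arXiv:1907.09324.
\bibitem{Xi} \textsc{Z.~Xiao}, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, Math. Z. \textbf{306} (2024).
\end{thebibliography}
\end{document}
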